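\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{Beyond connected-intersecting families of graphs:\\ a second component gives an exponential gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger, Berkowitz, Devlin, Doppelt, Durham, Murthy and Vemuri proved that a family of graphs on $n$ vertices with connected pairwise intersections has density at most $2^{-(n-1)}$. They asked what happens when $k$ components are allowed. Leader, Ran\dj elovi\'c and Tan conjectured that the answer for $k=2$ is $(n+1)2^{-n}$, and made a similar conjecture for $k=3$. We show that both conjectures fail by an exponential factor: two components already allow density $(1/2+c)^n$, and a bounded number of components allows density $0.61^n$. More precisely, if the order of the second component must lie in a given interval, then the bound $2^{-n+o(n)}$ holds if and only if the interval has length $o(n)$. We also improve the upper bound for two components from $2^{-n/4}$ to $2^{-(1/2+c)n}$, and extend it to $cn$ components.
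\end{abstract}

\section{Introduction}

The \emph{density} of a family $\F$ of graphs on $[n]$ is $\mu(\F)=|\F|2^{-\binom n2}$. Let $\mu_k(n)$ be the largest density of a family in which $G\cap H$ has at most $k$ components for all $G,H\in\F$. Isolated vertices count as components.

\subsection*{Previous results}

The main theorem of Berger et al.\ \cite{B} is
\begin{equation}\label{eq:old}
\mu_1(n)=2^{-(n-1)}.
\end{equation}
Since this is exact, the natural way to go further is to weaken the hypothesis, and \cite{B} proposes the problem of $k$ components.

Leader, Ran\dj elovi\'c and Tan \cite{LRT} deduced from \eqref{eq:old} the sharp bound $2^{-n}$ for Hamiltonian intersections. They also gave what are, to our knowledge, the best previous bounds for more than one component:
\[
(n+1)2^{-n}\le\mu_2(n)\le 2^{-n/4},\qquad \mu_k(n)=\Omega_k(n^{k-1}2^{-n}).
\]
They conjectured that
\begin{equation}\label{eq:conj}
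\mu_2(n)\le (n+1)2^{-n},\qquad \mu_3(n)\le\frac{(n+3)^2}{8}\,2^{-n}\quad(n\text{ odd})
\end{equation}
(Conjectures 6 and 7 in the arXiv version). They further suggested that their construction of order $n^{k-1}2^{-n}$ may be optimal for each fixed $k$. Recent advances on intersecting families of graphs, such as \cite{FH,G}, concern intersections containing a cycle or a fixed subgraph and do not address this problem.

\subsection*{New results}

\begin{theorem}\label{thm:k}
There are absolute constants $c>0$ and $k_0$ such that, for all sufficiently large $n$,
\begin{enumerate}
\item[(a)] $\mu_k(n)\ge(1/2+c)^n$ for every $k\ge2$;
\item[(b)] $\mu_k(n)\ge 0.61^n$ for every $k\ge k_0$;
\item[(c)] $\mu_k(n)\le 2^{-(1/2+c)n}$ for every $k\le cn$.
\end{enumerate}
\end{theorem}

Thus both conjectures in \eqref{eq:conj}, and the suggestion for general $k$, fail by exponential factors. For every fixed $k\ge2$, the quantity $\mu_k(n)^{1/n}$ is bounded away both from $1/2$, the rate for connected intersections, and from $1/\sqrt2$, the rate for intersections without isolated vertices.

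Part (a) comes from a stronger result, which determines how much freedom a second component can have before \eqref{eq:old} fails exponentially. Let $W\subseteq\{1,\dots,\lfloor n/2\rfloor\}$ be an interval of integers, possibly empty. Let $\nu(n,W)$ be the largest density of a family in which every pairwise intersection either is connected, or has exactly two components with the order of the smaller one in $W$.

\begin{theorem}\label{thm:window}
\leavevmode
\begin{enumerate}
\item[(a)] For all $n$ and $W$, we have $2^{-(n-1)}\le\nu(n,W)\le 2^{-(n-1)}\sum_{i=0}^{|W|}\binom n{2i}$.
\item[(b)] For every $\delta>0$ there is $c>0$ such that $\nu(n,W)\ge(1/2+c)^n$ whenever $n$ is sufficiently large and $|W|\ge\delta n$.
\end{enumerate}
Consequently $\nu(n,W_n)=2^{-n+o(n)}$ if and only if $|W_n|=o(n)$.
\end{theorem}

The case $W=\emptyset$ is \eqref{eq:old}. Part (a) is a short extension of the argument of \cite{B}, and the main content is (b). For example, there is an exponential gain even if every disconnected intersection must consist of two components, each with at least $0.499n$ vertices.

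\subsection*{Notation and standard tools}

We identify a graph with a vector $x$ of signs indexed by pairs of vertices, where $x_e=1$ means that $e$ is an edge. For a set $F$ of pairs, write $x(F)=\sum_{e\in F}x_e$. For a vertex set $S$, let $\partial S$ be the set of pairs with exactly one end in $S$. We write $\Phi$ for the standard normal distribution function.

We use the following classical inequalities.
\begin{itemize}
\item \emph{Hoeffding.} A sum of $m$ independent variables in $[-1,1]$ exceeds its mean by at least $a\ge0$ with probability at most $e^{-a^2/(2m)}$. The same holds for the lower tail.
\item \emph{Harris.} Increasing events in a product space are nonnegatively correlated.
\item \emph{Pinsker.} Probability distributions satisfy $\|P-Q\|_1^2\le 2\,\mathrm{KL}(P\|Q)$.
\end{itemize}
Shearer's lemma is recalled in Section~\ref{sec:upper}. Apart from such standard facts, the proofs are self-contained.

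\section{An explicit counterexample}

This section is not needed later, but it shows the mechanism. As in the majority examples of \cite{B}, one can attach a new vertex to a triple by requiring it to have at least two neighbours in the triple. This costs a factor $1/2$ in density, the same as prescribing a pendant edge. However, many such vertices together restrict the components at almost no extra cost.

Take $10$ core vertices, one of which is called $z$. For each of the $36$ core triples containing $z$, take $16$ new vertices. This gives $n=586$. Let $\F$ consist of the graphs in which
\begin{itemize}
\item each new vertex has at least two neighbours in its triple, and
\item for each triple, at least one of its $16$ new vertices is adjacent to the whole triple.
\end{itemize}

Let $G,H\in\F$. Every new vertex has a core neighbour in $G\cap H$, so every component meets the core. If there were three components, some core triple $\{z,a,b\}$ would meet three different components. But some new vertex of this triple is adjacent to all of it in $G$, and so to at least two of its vertices in $G\cap H$. Hence $G\cap H$ has at most two components.

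Since $(3/4)^{16}<0.0101$,
\[
\mu(\F)=2^{-576}\bigl(1-(3/4)^{16}\bigr)^{36}>0.63\cdot2^{-576}>645\cdot 2^{-586}.
\]
The conjectured maximum is $587\cdot2^{-586}$.

\section{Making every component large}

The exponential construction has two stages. The first makes every component have linear size.

\begin{proposition}\label{prop:large}
There is $\varepsilon\in(0,1/4)$ such that, for all large $n$, there is a family of graphs on $[n]$ of density at least $0.61^n$ in which every component of every pairwise intersection has more than $\varepsilon n$ vertices.
\end{proposition}

This gives Theorem~\ref{thm:k}(b) with $k_0=\lceil1/\varepsilon\rceil$.

The constant comes from Riordan and Selby \cite{RS}, who showed by a Gaussian approximation that all degrees of a uniformly random graph are at most $n/2$ with probability $(0.6102\ldots+o(1))^n$. The same computation counts local optima of the Sherrington--Kirkpatrick model \cite{ADLO}. Requiring a margin in the degrees, as we do, corresponds to the stable local optima studied in \cite{DGZ}. Step 1 below is a short proof of the version of this estimate that we need.

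\begin{proof}
Let $x$ be a uniformly random graph on $[n]$. Since $e^{-1/8}\Phi(1/2)>0.8824\cdot0.6914>0.61$, we can fix $\gamma,\lambda\in(0,1/4)$ with
\[
\rho:=\frac{e^{-1/8}\,\Phi(1/2-2\gamma)}{1+3\lambda}>0.61.
\]
Put $h_v=x(\partial v)$. Let $A_v$ be the event $h_v\ge\gamma\sqrt n$, and let $A=\bigcap_vA_v$. Each $A_v$ is increasing, and $\Prob(A_v)\to1-\Phi(\gamma)>1/3$. So for large $n$, Harris's inequality gives
\begin{equation}\label{eq:harris}
\Prob\Bigl(\bigcap_{v\notin S}A_v\Bigr)\le3^{|S|}\,\Prob(A)\qquad\text{for all }S\subseteq[n].
\end{equation}

\medskip\noindent\emph{Step 1: $\Prob(A)\ge\rho^ne^{-o(n)}$.}
Fix a smooth function $g:\mathbb R\to[\lambda,1]$ equal to $\lambda$ on $(-\infty,\gamma]$ and to $1$ on $[2\gamma,\infty)$. Set $Z=\E\prod_vg(h_v/\sqrt n)$. We have $g(h_v/\sqrt n)\le\mathbf 1_{A_v}+\lambda$. Expanding the product and using \eqref{eq:harris},
\begin{equation}\label{eq:soft}
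Z\le\sum_{S\subseteq[n]}(3\lambda)^{|S|}\,\Prob(A)=(1+3\lambda)^n\,\Prob(A).
\end{equation}

Following Lindeberg's method, replace the signs $x_e$ one at a time by independent standard Gaussians. With the other coordinates fixed, the product defining $Z$ depends on $z=x_e$ only through a factor
\[
\varphi(z)=g(a+z/\sqrt n)\,g(b+z/\sqrt n).
\]
Uniformly in $a$ and $b$, we have $\varphi\ge\lambda^2$ and $\|\varphi'''\|_\infty=O(n^{-3/2})$. A random sign and a standard Gaussian have the same first two moments. By Taylor's theorem, each replacement therefore multiplies the expectation by $1+O(n^{-3/2})$. Thus $Z=e^{O(\sqrt n)}Z'$, where $Z'$ is the Gaussian version of $Z$.

In the Gaussian version, the $h_v$ have variance $n-1$ and pairwise covariance $1$. They therefore have the same joint law as the variables $\zeta_0+\sqrt{n-2}\,\zeta_v$, where $\zeta_0,\dots,\zeta_n$ are independent standard Gaussians. If $\zeta_0\ge\sqrt n/2$ and $\zeta_v\ge-(1/2-2\gamma)$ for all $v\in[n]$, then all these variables are at least $2\gamma\sqrt n$. Hence
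\[
Z'\ge e^{-n/8-o(n)}\,\Phi(1/2-2\gamma)^n.
\]
With \eqref{eq:soft}, this completes Step 1.

\medskip\noindent\emph{Step 2: small cuts.}
For nonempty $S$, let $B_S$ be the event that $x\bigl(\binom S2\bigr)\ge\gamma\sqrt n\,|S|/2$. By Hoeffding's inequality, $\Prob(B_S)\le e^{-\gamma^2n/4}$. The event $B_S$ depends only on pairs inside $S$, so it is independent of $\bigcap_{v\notin S}A_v$. By \eqref{eq:harris},
\[
\Prob(B_S\mid A)\le3^{|S|}e^{-\gamma^2n/4}.
\]
Choose $\varepsilon\in(0,1/4)$ with $(3e/\varepsilon)^\varepsilon<e^{\gamma^2/4}$. Then
\[
\sum_{1\le|S|\le\varepsilon n}\Prob(B_S\mid A)\le(3e/\varepsilon)^{\varepsilon n}e^{-\gamma^2n/4}=o(1).
\]
Let $\F$ consist of the graphs in $A$ that lie in no $B_S$ with $1\le|S|\le\varepsilon n$. Its density is $(1-o(1))\Prob(A)$, which is at least $0.61^n$ for large $n$.

For $x\in\F$ and $1\le|S|\le\varepsilon n$,
\[
x(\partial S)=\sum_{v\in S}h_v-2\,x\Bigl(\binom S2\Bigr)>0.
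\]
So each member of $\F$ contains more than half of $\partial S$, and any two members share an edge of $\partial S$. Hence $S$ is not a component of their intersection.
\end{proof}

\section{From boundedly many components to two}

The second stage adds layers of new vertices at a cost of essentially $1/2$ per vertex, which preserves the gain over $2^{-n}$. Each layer increases the share of every component whose share is below one half. Define
\[
f(\alpha)=\tfrac32\alpha(1-\alpha)+\alpha^3=\alpha+\alpha(1-\alpha)\bigl(\tfrac12-\alpha\bigr).
\]
Then $f$ is increasing on $[0,1]$, and $f(\alpha)>\alpha$ for $0<\alpha<1/2$.

\begin{lemma}\label{lem:layer}
Let $0<\eta<1$. Let $V$ and $U$ be disjoint sets with $|V|=N\ge6/\eta$ and $|U|=M\ge16N/\eta^2$. There is a family $\B$, containing at least a fraction $2^{-M-1}$ of the bipartite graphs between $V$ and $U$, such that for all $G,H\in\B$:
\begin{enumerate}
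\item[(i)] every $u\in U$ has a neighbour in $G\cap H$;
\item[(ii)] every $S\subseteq V$ has at least $(f(|S|/N)-\eta)M$ neighbours in $G\cap H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{pattern} on a triple $t\subseteq V$ is one of the four subsets $P\subseteq t$ with $|P|\ge2$. For $S\subseteq V$, define the score
\[
\phi_S(t,P)=
\begin{cases}
0&\text{if }|t\cap S|=0,\\
2\cdot\mathbf 1[t\cap S\subseteq P]-1&\text{if }|t\cap S|=1,\\
\mathbf 1[t\cap S\subseteq P]&\text{if }|t\cap S|=2,\\
1&\text{if }|t\cap S|=3.
\end{cases}
\]
Any two patterns $P,P'$ on $t$ satisfy
\begin{equation}\label{eq:score}
\mathbf 1[P\cap P'\cap S\ne\emptyset]\ \ge\ \tfrac12\bigl(\phi_S(t,P)+\phi_S(t,P')\bigr).
\end{equation}
To see this, note that the right side is at most $1$, and suppose it is positive. If $|t\cap S|=1$, then both patterns contain $t\cap S$. If $|t\cap S|=2$, then one pattern contains $t\cap S$ and the other meets it. If $t\subseteq S$, we use that any two patterns meet. In each case the left side is $1$.

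Independently for each $u\in U$, choose a uniformly random triple $t_u\subseteq V$ and a uniformly random pattern $P_u$ on it. Fix $S$ with $|S|=\alpha N$. Given $|t_u\cap S|=0,1,2,3$, the mean score is $0,\frac12,\frac12,1$ respectively. By comparison with sampling with replacement, the law of $|t_u\cap S|$ is within total variation distance $3/N$ of $\mathrm{Bin}(3,\alpha)$. Hence
\[
\E\,\phi_S(t_u,P_u)\ge f(\alpha)-3/N\ge f(\alpha)-\eta/2.
\]
By Hoeffding's inequality and a union bound, the condition
\begin{equation}\label{eq:good}
\sum_{u\in U}\phi_S(t_u,P_u)\ge\bigl(f(|S|/N)-\eta\bigr)M\qquad\text{for all }S\subseteq V
\end{equation}
fails with probability at most $2^Ne^{-M\eta^2/8}\le2^Ne^{-2N}<1/2$. We may therefore fix the triples $t_u$ so that \eqref{eq:good} holds for at least half of the choices of patterns.

Let $\B$ consist of the bipartite graphs $G$ for which every $P_u=N_G(u)\cap t_u$ is a pattern and \eqref{eq:good} holds. In a uniformly random bipartite graph, all the $P_u$ are patterns with probability $2^{-M}$. Conditionally on this, they are independent uniform patterns. So $\B$ contains at least a fraction $2^{-M-1}$ of the bipartite graphs.

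Property (i) holds because any two patterns meet. Property (ii) follows by summing \eqref{eq:score} over $u$ and applying \eqref{eq:good} to both $G$ and $H$.
\end{proof}

\begin{proposition}\label{prop:half}
For every $\xi\in(0,1/6)$ there are positive integers $Q$ and $r$ with the following property. For all large $N$ there is a family of graphs on $m=QN$ vertices, of density at least $1.22^N2^{-m-r}$, in which every component of every pairwise intersection has at least $(1/2-\xi)m$ vertices.
\end{proposition}

\begin{proof}
Take $\varepsilon$ from Proposition~\ref{prop:large}, and put $\beta=(1-\xi)/2>\varepsilon$. Define
\[
\eta=\tfrac12\min_{\varepsilon\le\alpha\le\beta}\bigl(f(\alpha)-\alpha\bigr)>0,\qquad r=\lceil1/\eta\rceil,\qquad C=\bigl\lceil\max(16/\eta^2,\,1/\xi)\bigr\rceil,
\]
and let $Q=1+C+\dots+C^r$. Split the $m=QN$ vertices into layers $V_0,\dots,V_r$ with $|V_i|=C^iN$.

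Take all graphs whose restriction to $V_0$ lies in the family of Proposition~\ref{prop:large}, and whose bipartite graph between $V_{i-1}$ and $V_i$ lies in the family of Lemma~\ref{lem:layer} for each $1\le i\le r$. These conditions involve disjoint sets of pairs. The density is therefore at least
\[
0.61^N\prod_{i=1}^r2^{-|V_i|-1}=1.22^N\,2^{-m-r}.
\]

Let $K$ be a component of a pairwise intersection, and put $\alpha_i=|K\cap V_i|/|V_i|$. By (i), every vertex outside $V_0$ has a neighbour in the previous layer, so $K$ meets $V_0$. Proposition~\ref{prop:large} then gives $\alpha_0\ge\varepsilon$. Since $K$ contains all neighbours of $K\cap V_i$, property (ii) gives $\alpha_{i+1}\ge f(\alpha_i)-\eta$.

Put $\beta_i=\min(\varepsilon+i\eta,\beta)$. If $\alpha_i\ge\beta_i$, then
\[
\alpha_{i+1}\ge f(\beta_i)-\eta\ge\beta_i+\eta\ge\beta_{i+1}.
\]
By induction, $\alpha_r\ge\beta_r=\beta$. Also $|V_r|\ge(1-1/C)m\ge(1-\xi)m$. Hence $|K|\ge\frac12(1-\xi)^2m\ge(1/2-\xi)m$.
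\end{proof}

\section{Proof of Theorem~\ref{thm:window} and Theorem~\ref{thm:k}(a)}

\begin{proof}[Proof of Theorem~\ref{thm:window}(b)]
We may assume $\delta\le1/2$. Let $w$ be the midpoint of $W$, so that $\delta n/2\le w\le n/2$. Apply Proposition~\ref{prop:half} with $\xi=\delta/4$ and $N=\lfloor2w/Q\rfloor$. Then $2w-Q<m\le2w\le n$.

Take all graphs on $[n]$ whose restriction to $[m]$ belongs to the resulting family, and in which every vertex outside $[m]$ is adjacent to vertex $1$. The density is at least $1.22^N2^{-n-r}$. Here $N\ge\delta n/Q-1$, and $Q,r$ depend only on $\delta$. So for large $n$ the density is at least $(1/2+c)^n$ for some $c=c(\delta)>0$.

Since $1/2-\xi>1/3$, the restriction of a pairwise intersection to $[m]$ has at most two components. Suppose the whole intersection is disconnected. Then it has exactly two components, and the component $K$ not containing vertex $1$ is one of the two components on $[m]$. Both of those have at least $(1/2-\xi)m$ vertices, so for large $n$
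\[
\bigl||K|-w\bigr|\le\xi m+Q\le\delta n/4+Q\le(|W|-1)/2.
\]
Thus $|K|\in W$. In particular $|K|\le n/2$, so $K$ is the smaller component.
\end{proof}

Taking $W=\{1,\dots,\lfloor n/2\rfloor\}$ proves Theorem~\ref{thm:k}(a), since $\mu_k(n)\ge\mu_2(n)=\nu(n,W)$.

\begin{proof}[Proof of Theorem~\ref{thm:window}(a)]
The graphs containing a fixed spanning tree give the lower bound. For the upper bound, we combine the cosets used in \cite{B} with the classical polynomial bound for codes with few distances (cf.\ Delsarte \cite{D}).

For $\sigma\in\{\pm1\}^n$, define $x^\sigma$ by $x^\sigma_{uv}=\sigma_u\sigma_vx_{uv}$. The classes $\{x^\sigma:\sigma\in\{\pm1\}^n\}$ partition the graphs on $[n]$, and each has size $2^{n-1}$. Fix a class, and choose one representative $\sigma$ for each member of the family in it.

If $\sigma$ and $\sigma'$ represent distinct members, then $S=\{v:\sigma_v\ne\sigma'_v\}$ is nonempty and proper. The two graphs are complementary on $\partial S$, so $S$ and its complement are the two components of their intersection. Hence $\langle\sigma,\sigma'\rangle^2=(n-2\ell)^2$ for some $\ell\in W$.

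The functions
\[
P_\sigma(z)=\prod_{\ell\in W}\bigl(\langle\sigma,z\rangle^2-(n-2\ell)^2\bigr),\qquad z\in\{\pm1\}^n,
\]
therefore satisfy $P_\sigma(\sigma')\ne0$ exactly when $\sigma=\sigma'$, so they are linearly independent. They lie in the span of the multilinear monomials of even degree at most $2|W|$. Each class thus contains at most $\sum_{i\le|W|}\binom n{2i}$ members of the family.
\end{proof}

This sum is $2^{o(n)}$ when $|W|=o(n)$. Together with (b), this gives the last assertion of Theorem~\ref{thm:window}.

\section{The upper bound}\label{sec:upper}

Call a component \emph{small} if it has at most two vertices. Let $\tau_m$ be the maximum of $\sqrt{\mu(\A)\mu(\B)}$ over pairs of families of graphs on $[m]$ such that $G\cap H$ has no small component for any $G\in\A$ and $H\in\B$. We first reduce Theorem~\ref{thm:k}(c) to bounding $\tau_m$.

\begin{lemma}\label{lem:reduce}
If $2k<n$, then $\mu_k(n)\le\sum_{j=0}^{2k}\binom nj\tau_{n-j}$.
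\end{lemma}

\begin{proof}
Let $\F$ be a family whose pairwise intersections have at most $k$ components. For $T\subseteq[n]$ with $|T|\le2k$, a \emph{$T$-fibre} is the set of all graphs with prescribed values on the pairs meeting $T$. We identify it with the set of graphs on $[n]\setminus T$.

As long as the current family has relative density in $(0,\tau_{n-|T|}]$ in some $T$-fibre, delete all its members in that fibre. Each fibre is used at most once, and for fixed $T$ the fibres partition the set of all graphs. The total density deleted is therefore at most $\sum_{|T|\le2k}\tau_{n-|T|}$. It suffices to show that the remaining family $\F'$ is empty.

Suppose not. Choose $G,H\in\F'$ so that the union $T$ of the small components of $G\cap H$ is as large as possible. Then $|T|\le2k$. The family $\F'$ has relative density greater than $\tau_{n-|T|}$ in the $T$-fibres of both $G$ and $H$. So these fibres contain $G',H'\in\F'$ respectively such that $(G'\cap H')-T$ has a small component.

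On the pairs meeting $T$, the graph $G'\cap H'$ agrees with $G\cap H$. Thus it has no edges leaving $T$, it keeps all the small components inside $T$, and it has a further one outside $T$. This contradicts the choice of $G$ and $H$.
\end{proof}

\begin{lemma}\label{lem:cross}
There is $c_1>0$ such that $\tau_m\le2^{-(1/2+c_1)m}$ for all large $m$.
\end{lemma}

The bound $\tau_m\le2^{-m/2}$ follows from the standard projection onto stars, in the manner of \cite{CGFS}. We show that near-equality would force an almost perfect matching of nearly determined pairs. Joining these pairs to the rest of the graph then costs too much. Step 2 is a dictatorship statement in the spirit of \cite{FKN}, which we prove directly.

\begin{proof}
Let $\A,\B$ be nonempty families as in the definition of $\tau_m$. Let $X$ be uniform on $\A$, and let $Y$ be the negative of a uniform member of $\B$, both viewed as sign vectors. For a set $F$ of pairs, put
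\[
D(F)=2|F|-\mathsf H(X_F)-\mathsf H(Y_F),
\]
where $\mathsf H$ is entropy in bits. Put $\Delta=D\bigl(\binom{[m]}2\bigr)=-\log_2(\mu(\A)\mu(\B))$.

By the basic properties of entropy, $D$ is nonnegative, increasing and supermodular:
\[
D(F\cup F')+D(F\cap F')\ge D(F)+D(F').
\]
In particular it is superadditive on disjoint sets. Shearer's lemma \cite{CGFS} gives $\sum_iD(F_i)\le2D(\bigcup_iF_i)$ whenever each pair lies in at most two of the sets $F_i$.

If $1\le|S|\le2$, then every $G\in\A$ and $H\in\B$ share an edge of $\partial S$. So $X_{\partial S}$ and $Y_{\partial S}$ have disjoint supports. The product of the densities of these supports is at most $1/4$, and hence
\begin{equation}\label{eq:cut}
D(\partial S)\ge2\qquad(1\le|S|\le2).
\end{equation}

If the lemma is false, there is a sequence of such pairs of families with $m\to\infty$ and $\Delta\le(1+o(1))m$. We derive a contradiction.

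\medskip\noindent\emph{Step 1: most stars are nearly tight.}
Order the vertices. Let $L_v$ and $R_v$ be the sets of pairs joining $v$ to earlier and to later vertices respectively. Let $F_v$ be the set of all pairs containing a vertex earlier than $v$. Since $F_v\cap\partial v=L_v$, supermodularity gives
\[
D(F_v\cup\partial v)-D(F_v)\ge D(\partial v)-D(L_v).
\]
The left sides telescope to $\Delta$. Adding the corresponding inequality for the reverse order gives
\[
2\Delta\ge\sum_v\bigl(D(\partial v)+J_v\bigr),
\]
where
\[
J_v=D(\partial v)-D(L_v)-D(R_v)=I(X_{L_v};X_{R_v})+I(Y_{L_v};Y_{R_v})\ge0
\]
and $I$ denotes mutual information.

Now take the order to be uniformly random, and write $\E$ for expectation over it. Then
\[
\sum_v\bigl(D(\partial v)-2+\E J_v\bigr)\le\kappa m
\]
for some positive $\kappa=o(1)$. All terms are nonnegative by \eqref{eq:cut}. Call $v$ \emph{good} if its term is at most $\sqrt\kappa$. All but $o(m)$ vertices are good. The estimates in Step 2 are uniform over good vertices.

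\medskip\noindent\emph{Step 2: each good $v$ lies in a pair $e_v$ with $D(\{e_v\})=2-o(1)$.}
Work on $\{\pm1\}^{\partial v}$ with the uniform probability measure. Let $p$ and $q$ be the probability densities of $X_{\partial v}$ and $Y_{\partial v}$. Let $s$ equal $1$ on the support of $p$ and $-1$ elsewhere. Let $\theta$ be the measure of $\{s=1\}$, and let $U_\pm$ be the uniform distribution on $\{s=\pm1\}$. Then
\[
2+o(1)=D(\partial v)=-\log_2\bigl(\theta(1-\theta)\bigr)+\mathrm{KL}(X_{\partial v}\|U_+)+\mathrm{KL}(Y_{\partial v}\|U_-).
\]
The first term on the right is at least $2$, and the others are nonnegative. So $\theta=1/2+o(1)$, and Pinsker's inequality gives
\begin{equation}\label{eq:pq}
\|p-(1+s)\|_1=o(1),\qquad\|q-(1-s)\|_1=o(1).
\end{equation}

Let subscripts $L$ and $R$ denote conditional expectation given the coordinates in $L_v$ and in $R_v$. Since $\E J_v=o(1)$, Pinsker's inequality also gives
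\[
\E\|p-p_Lp_R\|_1=o(1),\qquad \E\|q-q_Lq_R\|_1=o(1).
\]
Conditional expectation contracts $L^1$, and the $L^1$ norm is multiplicative on functions of disjoint sets of coordinates. We may therefore substitute \eqref{eq:pq} to obtain
\[
\E\|(1+s)-(1+s_L)(1+s_R)\|_1=o(1),\qquad \E\|(1-s)-(1-s_L)(1-s_R)\|_1=o(1).
\]
Subtract and add the two functions inside the norms. As everything is bounded, we get
\begin{equation}\label{eq:split}
\E\|s-s_L-s_R\|_2^2=o(1),\qquad\E\|s_Ls_R\|_2^2=o(1).
\end{equation}

Write $s(z)=\sum_{F\subseteq\partial v}\hat s(F)\prod_{e\in F}z_e$, and put $a_e=\hat s(\{e\})^2$. For distinct $e,e'\in\partial v$, the probability that $e\in L_v$ and $e'\in R_v$ is $1/6$. If $F$ meets both $L_v$ and $R_v$, then its coefficient in $s-s_L-s_R$ is $\hat s(F)$. The first estimate in \eqref{eq:split} thus gives $\sum_{|F|\ge2}\hat s(F)^2=o(1)$. Since $\hat s(\emptyset)=2\theta-1=o(1)$, Parseval's identity yields $1-o(1)\le\sum_ea_e\le1$.

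Next,
\[
\|s_Ls_R\|_2^2=\|s_L\|_2^2\,\|s_R\|_2^2\ge\sum_{e\in L_v,\ e'\in R_v}a_ea_{e'}.
\]
The second estimate in \eqref{eq:split} thus gives $\sum_{e\ne e'}a_ea_{e'}=o(1)$. Consequently $\max_ea_e\ge\sum_ea_e^2=1-o(1)$.

Let $e_v$ attain this maximum. By \eqref{eq:pq}, the means of $X_{e_v}$ and $Y_{e_v}$ both have absolute value $1-o(1)$. Both signs therefore have entropy $o(1)$, so $D(\{e_v\})=2-o(1)$.

\medskip\noindent\emph{Step 3: the matching.}
Let $M=\{e_v:v\text{ good}\}$. By superadditivity, $(2-o(1))|M|\le\Delta$, so $|M|\le m/2+o(m)$. Let $M'$ be a maximal matching in $M$. Every other pair of $M$ covers at most one vertex not covered by $M'$, so $M$ covers at most $|M|+|M'|$ vertices. It covers all good vertices, and hence $|M'|\ge m/2-o(m)$.

Consider the cuts $\partial\{u,v\}$ for $uv\in M'$. They are disjoint from $M'$, and each pair lies in at most two of them. By Shearer's lemma and \eqref{eq:cut}, their union $F$ satisfies $D(F)\ge|M'|$. Therefore
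\[
\Delta\ge D(M')+D(F)\ge(3-o(1))|M'|\ge(3/2-o(1))m.
\]
This contradicts $\Delta\le(1+o(1))m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}(c)]
Let $0<c<1/4$ and $k\le cn$. For large $n$, Lemmas~\ref{lem:reduce} and~\ref{lem:cross} give
\[
\mu_k(n)\le\Bigl(\frac e{2c}\Bigr)^{2cn}\,2^{-(1/2+c_1)(1-2c)n}.
\]
This is at most $2^{-(1/2+c)n}$ once $c$ is small enough in terms of $c_1$.
\end{proof}

\section{What remains open}

We have not determined the exponential rate of $\mu_k(n)$ for any $k\ge2$, and we have not optimised the constant $c$, which is very small. It would be interesting to know whether the rate tends, as $k\to\infty$, to the Riordan--Selby constant $\max_te^{-t^2/2}\Phi(t)=0.6102\ldots$. Our results do not address the other conjecture of \cite{LRT}, that $2$-edge-connected intersections force density at most $2^{-n}$.

\end{document}
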